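\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Lie}{\operatorname{Lie}}

\begin{document}

\title[The top cohomology of the Hecke subgroups]{The top cohomology of the Hecke subgroups of the mapping class group of a surface.}
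\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the subgroup $\Gamma_1(N)$ of the mapping class group of genus $g$ has rational cohomology in its virtual cohomological dimension $4g-5$ for every $g\geq2$ and every $N\geq4$. We prove the same for $\Gamma_0(N)$ when $N\neq1,2,3,5,7,13$. The dimension grows exponentially with $g$. We deduce that the least index of a subgroup with cohomology in this degree is exponential in the genus. The classes are built from the modular symbols of the torus, using a Lie bracket on cocycles of fat graphs.
\end{abstract}

\maketitle

\section{Introduction}

Let $S=S_g$ be a closed oriented surface of genus $g\geq2$ and let
\[\Mod_g=\pi_0\Diff^+(S)\]
be its mapping class group. Choose a surjection $\rho_0:H_1(S;\bZ)\to\bZ/N$. The \emph{Hecke subgroups} of level $N$ are
\begin{align*}
\Gamma_1^g(N)&=\{f\in\Mod_g\mid \rho_0f_*=\rho_0\},\\
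\Gamma_0^g(N)&=\{f\in\Mod_g\mid \rho_0f_*\in(\bZ/N)^\times\rho_0\}.
\end{align*}
For the torus, these formulas define the classical subgroups of $\SL_2(\bZ)$. The rational cohomology of $\Gamma_1^g(N)$ is that of the moduli space of curves with a line bundle of order $N$. The group $\Gamma_0^g(N)$ corresponds in the same way to curves with a connected unramified cyclic cover of degree $N$.

Harer \cite{Harer} proved that $\Mod_g$ has virtual cohomological dimension $4g-5$. Hence no subgroup of finite index has rational cohomology above this degree. Church, Farb and Putman \cite{CFP} and Morita, Sakasai and Suzuki \cite{MSS} showed that
\begin{equation}\label{eq:CFP}
H^{4g-5}(\Mod_g;\bQ)=0,
\end{equation}
while Chan, Galatius and Payne \cite{CGP} found exponentially many classes one degree lower. The vanishing \eqref{eq:CFP} does not pass to the principal congruence subgroups $\Mod_g(p)$. For a prime $p$, Fullarton and Putman \cite{FP} obtained
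\[\dim H^{4g-5}(\Mod_g(p);\bQ)\geq\frac{|\Sp_{2g}(\bF_p)|}{g(p^{2g}-1)},\]
and Brendle, Broaddus and Putman \cite{BBP} extended this to surfaces with punctures and boundary. The index of $\Mod_g(p)$ is of the order of $p^{2g^2+g}$.

The Hecke subgroups have index less than $N^{2g}$, and so they are much closer to the whole group. The analogy with $\SL_n(\bZ)$ suggests that their top cohomology should vanish in large genus. Indeed, the top rational cohomology is zero for $\SL_n(\bZ)$ and non-zero for its principal congruence subgroups \cite{LS}, just as above. For the Hecke subgroup of prime level $p$ in $\SL_n(\bZ)$, Abdelnaim \cite{Abd} recently proved that it is zero once $n$ is large compared with $p$. Abdelnaim and Miller \cite{AM} then obtained similar vanishing in codimensions one and two.

This leaves two questions. Does \eqref{eq:CFP} extend to the Hecke subgroups of a fixed level when the genus is large? How large must the degree of a cover of the moduli space be before cohomology appears in degree $4g-5$? To our knowledge, both were open. In this paper, we answer the first in the negative and we show that the answer to the second is exponential in $g$.

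\subsection{Fat graphs and the top degree.}

By Harer's duality theorem, the top cohomology of a subgroup $\Gamma$ of finite index is dual to the space of $\Gamma$-invariant linear forms on the Steinberg module of $\Mod_g$. This module is generated by the fat graphs in $S$ with one vertex and one face. Each fat graph with one vertex and two faces gives a relation. For a Hecke subgroup, the homomorphism $\rho_0$ labels every edge by an element of $\bZ/N$. We must therefore find functions of labelled fat graphs which satisfy all these relations.

On the torus, such functions are Manin's modular symbols \cite{Manin}. In section \ref{sec:lie}, we multiply $g$ modular symbols to get a function in genus $g$. The product satisfies every relation except those in which a separating loop is removed. The defect is symmetric in the factors, and so the iterated commutators satisfy all the relations. To see that they are not zero, we evaluate them on a single fat graph, with labels for which only one term of each product survives.

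\subsection{Results.}

Denote by
\[W_g(d)=\frac1g\sum_{k\mid g}\mu(k)\,d^{g/k}\]
the dimension of the degree $g$ part of the free Lie algebra on $d$ generators. It is at least $d^g/2g$ when $d,g\geq2$.

\begin{mainthm}\label{thm:A}
Let $g\geq2$. Let $\Gamma$ be either $\Gamma_1^g(N)$ with $N\geq4$, or $\Gamma_0^g(N)$ with $N\notin\{1,2,3,5,7,13\}$. Then
\[\dim H^{4g-5}(\Gamma;\bQ)\geq W_g(2)>0.\]
\end{mainthm}

These are exactly the levels for which the corresponding subgroup of $\SL_2(\bZ)$ has first Betti number at least two. For large levels we get many more classes. The dimension for $\Gamma_1^g(N)$ is $N^{2g}$ up to a factor $C^g$, where $C$ depends neither on the level nor on the genus.

\begin{mainthm}\label{thm:B}
Let $g\geq2$.
\begin{enumerate}
\item For every $N\geq4$,
\[\frac1{2g}\Big(\frac N{57}\Big)^{2g}\leq\dim H^{4g-5}(\Gamma_1^g(N);\bQ)<N^{2g}.\]
\item If $p$ is prime and the modular curve $X_0(p)$ has genus $\gamma$, then
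\[\dim H^{4g-5}(\Gamma_0^g(p);\bQ)\geq W_g(2\gamma).\]
\end{enumerate}
\end{mainthm}

\begin{maincor}\label{cor:C}
Let $m(g)$ be the least index of a subgroup $\Gamma$ of $\Mod_g$ with $H^{4g-5}(\Gamma;\bQ)\neq0$. For $g\geq3$,
\[2^{g-1}(2^g-1)\leq m(g)<16^g.\]
\end{maincor}

In section \ref{sec:twisted}, we apply the same construction to period polynomials. Cusp forms of level one then give classes in the top cohomology of the whole mapping class group, with coefficients in symmetric powers of $H_1(S;\bQ)$.

\subsection{Remark.}

Several ingredients come from earlier work. Fullarton and Putman \cite{FP} mapped the Steinberg module of $\Mod_g$ to that of $\SL_{2g}(\bF_p)$ modulo ``separated'' apartments. Our proposition \ref{prop:form} is their argument over the integers, and our split bases are their separated apartments. The fat graph on which we evaluate is the generator found by Broaddus \cite{Broaddus}. Our product is dual to the coproduct on the Steinberg modules of general linear groups \cite{AMP,BCGP,CRR}, restricted to symplectic summands. Modular symbols of level $N$ also appear in Goncharov's cyclotomic Lie coalgebras \cite{Goncharov}. What is new here is the use of the commutator to produce invariant forms in every genus, together with the freeness criterion of theorem \ref{thm:free}.

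We do not decide the levels excluded in theorem \ref{thm:A}, other than $N=1$ which is \eqref{eq:CFP}. In particular, the moduli space of Prym curves ($N=2$) remains open. At these levels the modular symbols span a line, and all their commutators are zero.

\section{Labelled fat graphs and the top cohomology.}\label{sec:graphs}

In this section, we reduce the construction of top-degree classes to linear algebra in symplectic lattices. We write $H_S=H_1(S;\bZ)$.

\subsection{Fat graphs with one vertex.}

Fix a base point $*$ on $S$.

\begin{definition}
A \textbf{rose} is an isotopy class of families of simple loops based at $*$ which are disjoint away from $*$ and which cut $S$ into disks. No loop may be null-homotopic and no two loops may be homotopic, whatever their orientations. The disks are the \textbf{faces} of the rose.
\end{definition}

The orientation of $S$ orders the ends of the loops cyclically, and so a rose is a fat graph. A rose with $k$ faces has $2g+k-1$ loops.

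Let $\St_g$ be the rational vector space with a generator $[\alpha_1,\dots,\alpha_{2g}]$ for each rose with one face and each ordering of its loops. These generators are alternating in the loops. For each rose $\alpha_0,\dots,\alpha_{2g}$ with two faces, we impose the relation
\begin{equation}\label{eq:rose}
\sum_{i\in C}(-1)^i\,[\alpha_0,\dots,\widehat{\alpha_i},\dots,\alpha_{2g}]=0.
\end{equation}
Here $C$ indexes the loops which have a different face on each side. These are exactly the loops whose removal leaves a rose. A mapping class acts through any representative which fixes $*$.

\begin{theorem}[Harer \cite{Harer}, Broaddus \cite{Broaddus}]\label{thm:duality}
This defines an action of $\Mod_g$ on $\St_g$, with the following properties.
\begin{enumerate}
\item For any subgroup $\Gamma$ of finite index and any $\bQ[\Gamma]$-module $V$, the group $H^{4g-5}(\Gamma;V)$ is isomorphic to the coinvariants $(\St_g\otimes V)_\Gamma$.
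\item The $\bQ[\Mod_g]$-module $\St_g$ is generated by one element.
\end{enumerate}
\end{theorem}

The first statement is Harer's duality. The description of the dualizing module by roses is \cite[proposition 3.3]{Broaddus}; see also \cite[sections 2 and 3]{FP}. The second statement is \cite[main theorem 1.2]{Broaddus}. We only use it for the upper bound in theorem \ref{thm:B}.

\subsection{Symbols.}

Fix an abelian group $A$. A \textbf{labelled lattice} of genus $g\geq1$ is a free abelian group $H$ of rank $2g$, with a unimodular alternating form $\langle\ ,\ \rangle$ and a homomorphism $\rho:H\to A$. We do not assume that $\rho$ is onto. An isomorphism of labelled lattices preserves both the form and $\rho$.

A \textbf{circuit family} in $H$ is a sequence of \emph{non-zero} vectors $v_0,\dots,v_{2g}$ which generate $H$ and satisfy a relation
\[\sum_{i\in C}\pm v_i=0\]
for some non-empty set $C$. Since $H$ has rank $2g$, every relation among the $v_i$ is a multiple of this one. Hence the \textbf{support} $C$ is well defined. Omitting $v_i$ leaves a basis of $H$ if and only if $i\in C$.

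\begin{definition}
A \textbf{symbol} $\Phi$ of genus $g$ assigns a rational number
\[\Phi(H,\rho;v_1,\dots,v_{2g})\]
to each ordered basis of each labelled lattice of genus $g$. This number is invariant under isomorphisms and satisfies the following conditions.
\begin{enumerate}
\item[(S1)] It is alternating under permutations of the $v_i$, and it is unchanged when a $v_i$ is replaced by $-v_i$.
\item[(S2)] For each circuit family with support $C$,
\[\sum_{i\in C}(-1)^i\,\Phi(H,\rho;v_0,\dots,\widehat{v_i},\dots,v_{2g})=0.\]
\end{enumerate}
A basis is \textbf{split} if it is the union of two non-empty subsets which are orthogonal to each other. A symbol is \textbf{primitive} if it vanishes on all split bases.
\end{definition}

We drop $H$ and $\rho$ from the notation when they are clear. Note that a symbol is not required to be linear in the $v_i$.

\begin{proposition}\label{prop:form}
Let $\Phi$ be a primitive symbol of genus $g$. For each $\rho:H_S\to A$, there is a linear form
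\[\Phi_\rho:\St_g\longrightarrow\bQ,\qquad[\alpha_1,\dots,\alpha_{2g}]\longmapsto\Phi(H_S,\rho;v_1,\dots,v_{2g}),\]
where $v_i$ is the homology class of $\alpha_i$. For $f\in\Mod_g$ and $s\in\St_g$,
\begin{equation}\label{eq:equivariant}
\Phi_\rho(f\cdot s)=\Phi_{\rho f_*}(s).
\end{equation}
\end{proposition}

\begin{proof}
The loops of a rose with one face form a basis of $H_S$. By (S1), the formula is alternating and does not depend on how the loops are oriented. We need to check \eqref{eq:rose}.

Take a rose $\alpha_0,\dots,\alpha_{2g}$ with faces $P$ and $Q$. It is a cell decomposition of $S$ in which
\[\partial P=-\partial Q=\sum_{i\in C}\pm\alpha_i.\]
The set $C$ is not empty because $S\setminus\{*\}$ is connected. The group $H_S$ is generated by the $v_i$ with this single relation. If $C$ has at least two elements, then no $v_i$ is zero. The $v_i$ then form a circuit family with support $C$, and (S2) gives \eqref{eq:rose}.

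Now assume that $C=\{i\}$. The simple closed curve $\alpha_i$ is null-homologous, and so it cuts $S$ into two subsurfaces. Neither is a disk, since $\alpha_i$ is not null-homotopic. Each of them must therefore contain one of the other loops. Loops on opposite sides of $\alpha_i$ have intersection number zero. Hence the basis $(v_j)_{j\neq i}$ is split, and the only term of \eqref{eq:rose} is sent to zero.

Finally, $f_*$ is an isomorphism from $(H_S,\rho f_*)$ to $(H_S,\rho)$. This gives \eqref{eq:equivariant}.
\end{proof}

\subsection{Chains.}

\begin{definition}
A \textbf{chain} in a labelled lattice is a basis $v_1,\dots,v_{2g}$ such that
\[\langle v_i,v_{i+1}\rangle=1,\qquad\langle v_i,v_j\rangle=0\quad\text{if }|i-j|\geq2.\]
Its \textbf{labels} are the elements $\rho(v_1),\dots,\rho(v_{2g})$ of $A$.
\end{definition}

This Gram matrix has determinant one. Hence every sequence in $A^{2g}$ is the sequence of labels of a chain, which is unique up to isomorphism.

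\begin{lemma}\label{lem:rose}
There is a rose with one face in $S$ whose loops, suitably oriented, form a chain in $H_S$.
\end{lemma}

\begin{proof}
Consider the fat graph with one vertex and with loops $a_1,\dots,a_{2g}$ whose ends are in the cyclic order
\[(a_1\ a_2\,a_1\ a_3\,a_2\ \cdots\ a_{2g}\,a_{2g-1}\ a_{2g}).\]
The ends of $a_i$ and $a_j$ alternate exactly when $|i-j|=1$. Thicken the graph to an oriented surface. The loops are a basis of its first homology, and we can orient them one after the other to get the intersection numbers of a chain. The intersection form is then non-degenerate. The thickened surface therefore has one boundary component and genus $g$. Capping it with a disk gives a surface which we identify with $S$.
\end{proof}

Now let $A=\bZ/N$ and let $U$ be a subgroup of $(\bZ/N)^\times$. Define
\[\Gamma_U=\{f\in\Mod_g\mid\rho_0f_*\in U\rho_0\}.\]
This is $\Gamma_1^g(N)$ when $U$ is trivial, and it is $\Gamma_0^g(N)$ when $U=(\bZ/N)^\times$. A symbol is \textbf{$U$-invariant} if its values do not change when $\rho$ is replaced by $\lambda\rho$ with $\lambda\in U$.

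\begin{proposition}\label{prop:detect}
The assignment $\Phi\mapsto\Phi_{\rho_0}$ is a linear map from the space of primitive $U$-invariant symbols of genus $g$ to the dual of $H^{4g-5}(\Gamma_U;\bQ)$. If $\Phi$ is non-zero on a chain whose labels generate $\bZ/N$, then $\Phi_{\rho_0}\neq0$.
\end{proposition}

\begin{proof}
By \eqref{eq:equivariant}, the form $\Phi_{\rho_0}$ is invariant under $\Gamma_U$. The first statement then follows from theorem \ref{thm:duality}.

For the second one, put the given labels on the rose of lemma \ref{lem:rose}. This defines a surjection $\rho:H_S\to\bZ/N$ with $\Phi_\rho\neq0$. Every such surjection lifts to a surjection $H_S\to\bZ$. The group $\Sp_{2g}(\bZ)$ acts transitively on the latter, and $\Mod_g$ maps onto $\Sp_{2g}(\bZ)$ \cite[chapter 6]{FM}. Hence $\rho=\rho_0f_*$ for some $f$, and \eqref{eq:equivariant} shows that $\Phi_{\rho_0}\neq0$.
\end{proof}

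\section{A Lie algebra of symbols.}\label{sec:lie}

We now construct primitive symbols in every genus, starting from genus one. The group $A$ is arbitrary unless we say otherwise.

\subsection{The product.}

Let $H$ be a labelled lattice. A subgroup $W$ is \textbf{unimodular} if the form restricts to a unimodular form on $W$. In this case $H=W\oplus W^\perp$, and both summands are labelled by restricting $\rho$. We denote by $\pi_W$ the projection onto $W^\perp$.

Let $\Phi$ and $\Psi$ be symbols of genus $h$ and $k$. Let $v=(v_1,\dots,v_{2g})$ be a basis of $H$, where $g=h+k$. For a set $I$ of indices, $v_I$ is the corresponding subsequence. We write $\epsilon(I)$ for the sign of the shuffle which moves $I$ in front of its complement $I^c$. Given a unimodular $W$ of rank $2h$, there is at most one $I$ such that $v_I$ generates $W$. We set
\[(\Phi*_W\Psi)(v)=\epsilon(I)\ \Phi(W,\rho;v_I)\ \Psi(W^\perp,\rho;\pi_Wv_{I^c})\]
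if there is such an $I$, and $(\Phi*_W\Psi)(v)=0$ otherwise. Define
\[\Phi*\Psi=\sum_W\Phi*_W\Psi.\]
On each basis, only finitely many terms are non-zero.

\begin{theorem}\label{thm:lie}
The product $*$ makes the direct sum of the spaces of symbols into an associative algebra graded by the genus. If $\Phi$ and $\Psi$ are primitive, then so is
\[[\Phi,\Psi]=\Phi*\Psi-\Psi*\Phi.\]
\end{theorem}

We first check that the product is a symbol, and then we compute it on split bases.

\begin{lemma}\label{lem:symbol}
$\Phi*\Psi$ is a symbol.
\end{lemma}

\begin{proof}
Invariance under isomorphisms is clear. Each $\Phi*_W\Psi$ satisfies (S1), because $\Phi$ and $\Psi$ do and because of the sign $\epsilon(I)$. We will show that it also satisfies (S2).

Fix $W$ and a circuit family $v_0,\dots,v_{2g}$ with support $C$. Let
\[\Sigma=\sum_{i\in C}(-1)^i\,(\Phi*_W\Psi)(v_0,\dots,\widehat{v_i},\dots,v_{2g}),\qquad F=\{j\mid v_j\in W\}.\]
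By (S1), reordering the family changes at most the sign of $\Sigma$. We may therefore assume that $F$ is an initial segment of $\{0,\dots,2g\}$. If $v_F$ does not generate $W$, then every term of $\Sigma$ is zero. Assume that it does.

Suppose first that $C\subset F$. The vectors $v_F$ then have exactly one relation. Hence $F=\{0,\dots,2h\}$, and $v_F$ is a circuit family in $W$ with support $C$. In each term, $W$ is generated by the first $2h$ vectors, and so
\[\Sigma=\Big(\sum_{i\in C}(-1)^i\,\Phi(v_0,\dots,\widehat{v_i},\dots,v_{2h})\Big)\ \Psi(\pi_Wv_{2h+1},\dots,\pi_Wv_{2g})=0.\]

Suppose now that $C\not\subset F$. The vectors $v_F$ are then independent, and $F=\{0,\dots,2h-1\}$. The terms with $i\in F$ vanish, since too few of the remaining vectors lie in $W$. This leaves
\[\Sigma=\Phi(v_F)\sum_{i\in C\setminus F}(-1)^i\,\Psi(\pi_Wv_{2h},\dots,\widehat{\pi_Wv_i},\dots,\pi_Wv_{2g}).\]
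The $2k+1$ vectors $\pi_Wv_j$ with $j\notin F$ are non-zero by the definition of $F$. They generate $W^\perp$ and they satisfy $\sum_{i\in C\setminus F}\pm\pi_Wv_i=0$. They form a circuit family with support $C\setminus F$, and again $\Sigma=0$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $\Phi$ and $\Psi$ be primitive. If the basis $v$ is split into the orthogonal subsets $v_K$ and $v_L$, then
\[(\Phi*\Psi)(v)=\epsilon(K)\big(\Phi(v_K)\Psi(v_L)+\Phi(v_L)\Psi(v_K)\big).\]
Here a symbol is zero on a lattice of the wrong genus.
\end{lemma}

\begin{proof}
Let $H_K$ and $H_L$ be the subgroups generated by $v_K$ and $v_L$. Since $H$ is their orthogonal direct sum, both are unimodular. In particular, $K$ and $L$ have even size and $\epsilon(K)=\epsilon(L)$.

Consider a non-zero term of $(\Phi*\Psi)(v)$, in which $v_I$ generates $W$. As $\Phi$ is primitive, $v_I$ is not split. Hence $I$ lies in $K$ or in $L$, say in $K$. Then $W\subset H_K$, and $\pi_W$ preserves $H_K$ and is the identity on $H_L$. If $I\neq K$, the basis $\pi_Wv_{I^c}$ is split into $\pi_Wv_{K\setminus I}$ and $v_L$, and $\Psi$ vanishes on it. So only $I=K$ and $I=L$ contribute, and they give the two stated terms.
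\end{proof}

\begin{proof}[Proof of theorem \ref{thm:lie}]
By lemma \ref{lem:symbol}, the product is well defined. The formula of lemma \ref{lem:split} is symmetric in $\Phi$ and $\Psi$, which proves the second statement.

For associativity, take three symbols $\Phi$, $\Psi$ and $\Theta$. Consider a partition $(I,J,K)$ of the indices into sets of the appropriate sizes, such that the subgroup $W$ generated by $v_I$ is unimodular. Let $W'$ be generated by $\pi_Wv_J$. The subgroup generated by $v_{I\cup J}$ is the orthogonal sum $W\oplus W'$, and so it is unimodular if and only if $W'$ is. In that case $\pi_{W\oplus W'}=\pi_{W'}\pi_W$. Hence $(\Phi*\Psi)*\Theta$ and $\Phi*(\Psi*\Theta)$ are both equal on $v$ to
\[\sum\epsilon(I,J,K)\ \Phi(v_I)\ \Psi(\pi_Wv_J)\ \Theta(\pi_{W\oplus W'}v_K).\]
The sum is over the partitions for which $W$ and $W'$ are unimodular, and $\epsilon(I,J,K)$ is the sign of the shuffle.
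\end{proof}

\subsection{Symbols of genus one.}

\begin{definition}
A \textbf{Manin symbol} is a function $\varphi:A^2\to\bQ$ such that
\begin{align}
\varphi(x,y)+\varphi(y,-x)&=0,\label{eq:M1}\\
\varphi(x,y)+\varphi(y,z)+\varphi(z,x)&=0\qquad\text{whenever }x+y+z=0.\label{eq:M2}
\end{align}
\end{definition}

Using \eqref{eq:M1} twice, we see that $\varphi$ is even, that is $\varphi(-x,-y)=\varphi(x,y)$.

\begin{lemma}\label{lem:manin}
A Manin symbol $\varphi$ defines a primitive symbol of genus one by
\[\Phi(u,v)=\varphi\big(\rho(u),\langle u,v\rangle\rho(v)\big).\]
\end{lemma}

\begin{proof}
Let $s=\langle u,v\rangle=\pm1$. Changing the sign of $v$ does not change the pair $(\rho(u),s\rho(v))$, and changing the sign of $u$ replaces this pair by its opposite. Since $\varphi$ is even, $\Phi$ is unchanged in both cases. By \eqref{eq:M1},
\[\Phi(v,u)=\varphi(\rho(v),-s\rho(u))=\varphi(s\rho(v),-\rho(u))=-\Phi(u,v).\]
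This proves (S1). To prove (S2), we may now reorder a circuit family and change the signs of its vectors. If the support has two elements, then two of the vectors agree and the two terms cancel. If it has three, we may assume that $v_0+v_1+v_2=0$ and that $\langle v_0,v_1\rangle=1$. Then $\langle v_1,v_2\rangle=\langle v_2,v_0\rangle=1$, and (S2) becomes \eqref{eq:M2}. No basis is split in genus one.
\end{proof}

We use the same letter for a Manin symbol and for its symbol of genus one.

\begin{example}\label{ex:boundary}
Let $F:A^2\to\bQ$ be an even function with $F(x,y+x)=F(x,y)$. Then
\[\varphi(x,y)=F(x,y)-F(y,-x)\]
is a Manin symbol. The relation \eqref{eq:M1} holds because $F$ is even. If $x+y+z=0$, then $\varphi(x,y)=F(x,y)-F(y,z)$, which gives \eqref{eq:M2}.

Take an even function $\chi:A\to\bQ$, and let $\delta$ be the characteristic function of $0$. The choices $F(x,y)=\chi(x)$ and $F(x,y)=\delta(x)\chi(y)$ give the Manin symbols
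\[\varphi_\chi(x,y)=\chi(x)-\chi(y),\qquad\psi_\chi(x,y)=\delta(x)\chi(y)-\delta(y)\chi(x).\]
\end{example}

\subsection{A freeness criterion.}

Given pairs $z_k=(x_k,y_k)$ in $A^2$, we denote by $c(z_1,\dots,z_g)$ the chain with labels
\[x_1,\ y_1,\ x_2-x_1,\ y_2,\ \dots,\ x_g-x_{g-1},\ y_g.\]
For a subset $X$ of $A$, let $X-X$ be the set of differences of two elements of $X$.

\begin{lemma}\label{lem:chain}
Let $X$ and $Y$ be subsets of $A$, and let $\varphi_1,\dots,\varphi_g$ be Manin symbols which vanish on $(X-X)\times Y$. For all $z_1,\dots,z_g$ in $X\times Y$,
\[(\varphi_1*\cdots*\varphi_g)\big(c(z_1,\dots,z_g)\big)=\varphi_1(z_1)\cdots\varphi_g(z_g).\]
\end{lemma}

\begin{proof}
We use induction on $g$, the case $g=1$ being the definition. Let $v$ be the chain and write the product as $\varphi_1*\Psi$. Two vectors of $v$ generate a unimodular subgroup only if they are consecutive. For $I=\{i,i+1\}$, we have $\epsilon(I)=1$, and the first factor of the corresponding term is $\varphi_1(\rho(v_i),\rho(v_{i+1}))$.

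If $i=2k-1$ with $k\geq2$, this factor is
\[\varphi_1(x_k-x_{k-1},y_k)=0.\]
If $i=2k$, then by \eqref{eq:M1} it is
\[\varphi_1(y_k,x_{k+1}-x_k)=-\varphi_1(x_k-x_{k+1},y_k)=0.\]
Only $I=\{1,2\}$ is left, and its first factor is $\varphi_1(z_1)$.

Let $W$ be generated by $v_1$ and $v_2$. The vectors $v_1+v_3,v_4,\dots,v_{2g}$ are orthogonal to $W$, and so they are the projections of $v_3,v_4,\dots,v_{2g}$. They form a chain of $W^\perp$ whose first label is $x_1+(x_2-x_1)=x_2$. This chain is $c(z_2,\dots,z_g)$, and the induction hypothesis gives the value of $\Psi$ on it.
\end{proof}

Let $E$ be a vector space of Manin symbols. The product defines a linear map
\[t\longmapsto\Phi^t,\qquad\varphi_1\otimes\cdots\otimes\varphi_g\longmapsto\varphi_1*\cdots*\varphi_g\]
from $E^{\otimes g}$ to the symbols of genus $g$. Let $\Lie_g(E)\subset E^{\otimes g}$ be the degree $g$ part of the free Lie algebra on $E$. By theorem \ref{thm:lie} and lemma \ref{lem:manin}, the symbol $\Phi^t$ is primitive for every $t\in\Lie_g(E)$.

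We also regard $t$ as a function on $(A^2)^g$. If $E$ vanishes on $(X-X)\times Y$, then lemma \ref{lem:chain} says that
\begin{equation}\label{eq:value}
\Phi^t\big(c(z_1,\dots,z_g)\big)=t(z_1,\dots,z_g)\qquad z_k\in X\times Y.
\end{equation}

\begin{theorem}\label{thm:free}
Let $A=\bZ/N$ and let $U$ be a subgroup of $(\bZ/N)^\times$. Let $E$ be a $d$-dimensional space of Manin symbols such that $\varphi(\lambda x,\lambda y)=\varphi(x,y)$ for all $\varphi\in E$ and $\lambda\in U$. Assume that there are subsets $X$ and $Y$ of $A$ with the following properties.
\begin{enumerate}
\item Every element of $E$ vanishes on $(X-X)\times Y$.
\item No non-zero element of $E$ vanishes on $X\times Y$.
\item Among the pairs of $X\times Y$ which do not generate $A$, there is at most one at which some element of $E$ is non-zero.
\end{enumerate}
Then for every $g\geq2$,
\[\dim H^{4g-5}(\Gamma_U;\bQ)\geq W_g(d).\]
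\end{theorem}

\begin{proof}
By its definition, a product of $U$-invariant symbols is $U$-invariant. Proposition \ref{prop:detect} therefore gives a linear map $t\mapsto\Phi^t_{\rho_0}$ from $\Lie_g(E)$ to the dual of $H^{4g-5}(\Gamma_U;\bQ)$. It suffices to show that this map is injective.

Let $t\neq0$. By (2), the space $E^{\otimes g}$ embeds in the functions on $(X\times Y)^g$. Choose $z_1,\dots,z_g$ in $X\times Y$ with $t(z_1,\dots,z_g)\neq0$. By (1) and \eqref{eq:value}, the symbol $\Phi^t$ is non-zero on $c(z_1,\dots,z_g)$.

We claim that the labels of this chain generate $A$. They generate the same subgroup as the $x_k$ and the $y_k$. If this subgroup is proper, then no pair $z_k$ generates $A$. Since $t(z_1,\dots,z_g)\neq0$, each $z_k$ is a point at which some element of $E$ is non-zero. By (3), all the $z_k$ are then equal to a single pair $z$. Evaluation at $z$ extends to a ring homomorphism from the tensor algebra of $E$ to $\bQ$. This homomorphism kills commutators, and so $t(z,\dots,z)=0$, which is a contradiction. The claim follows, and $\Phi^t_{\rho_0}\neq0$ by proposition \ref{prop:detect}.
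\end{proof}

\section{Computations for the Hecke subgroups.}

It remains to find spaces of Manin symbols to which theorem \ref{thm:free} applies. This is a problem in genus one. We will use the estimate
\begin{equation}\label{eq:witt}
W_g(d)\geq\frac{d^g}{2g}\qquad d,g\geq2.
\end{equation}
If $d^g\geq16$, it follows from $gW_g(d)\geq d^g-\sum_{j\leq g/2}d^j\geq d^g-2d^{g/2}$. The other cases are $W_2(2)=1$, $W_3(2)=2$ and $W_2(3)=3$.

\subsection{Two explicit symbols.}

\begin{proposition}\label{prop:two}
Let $U$ be a subgroup of $(\bZ/N)^\times$ which contains $-1$. If some non-zero element $a$ of $\bZ/N$ is not in $U$, then
\[\dim H^{4g-5}(\Gamma_U;\bQ)\geq W_g(2)\]
for every $g\geq2$.
\end{proposition}

\begin{proof}
Let $\chi$ be the characteristic function of the orbit $Ua$. It is even, with $\chi(a)=1$ and $\chi(0)=\chi(1)=0$. The Manin symbols $\varphi_\chi$ and $\psi_\chi$ of example \ref{ex:boundary} are $U$-invariant, and they take the following values.
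\[\begin{array}{c|cccc}
&(0,0)&(0,1)&(a,0)&(a,1)\\ \hline
\varphi_\chi&0&0&1&1\\
\psi_\chi&0&0&-1&0
\end{array}\]
Apply theorem \ref{thm:free} to their span, with $X=\{a\}$ and $Y=\{0,1\}$. The first two columns give (1) and the last two give (2). The pair $(a,1)$ generates $\bZ/N$, which gives (3).
\end{proof}

\begin{example}
On a chain $v_1,\dots,v_4$ with labels $r_1,\dots,r_4$, the product $\varphi*\psi$ takes the value
\[\varphi(r_1,r_2)\psi(r_1+r_3,r_4)+\varphi(r_2,r_3)\psi(r_1+r_3,r_2+r_4)+\varphi(r_3,r_4)\psi(r_1,r_2+r_4).\]
Let $N\geq4$, let $\chi$ be the characteristic function of $\{\pm2\}$ and let $\Phi=[\varphi_\chi,\psi_\chi]$. Adding $v_5=-v_1-v_3$ gives a circuit family. The basis $(v_1,v_2,v_4,v_5)$ is split, and so (S2) reads
\[\Phi(v_1,v_2,v_3,v_4)+\Phi(v_2,v_3,v_4,v_5)=0.\]
If the first chain has labels $(2,0,0,1)$, then the second has labels $(0,0,1,-2)$. The formula above gives the values $1$ and $-1$.
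\end{example}

\subsection{Cusp forms of weight two.}

Proposition \ref{prop:two} says nothing about $\Gamma_0^g(p)$ for a prime $p$. For this group we use the homology of the modular curve.

\begin{proof}[Proof of theorem \ref{thm:B} (2)]
Let $A=\bF_p$ and $U=\bF_p^\times$. Every Manin symbol vanishes at $(0,0)$. A $U$-invariant one is therefore a function on $\mathbb{P}^1(\bF_p)$ which satisfies \eqref{eq:M1} and \eqref{eq:M2}. By Manin's theorem \cite{Manin}, \cite[chapter 3]{Stein}, these functions form the dual of
\[H_1(X_0(p),\{\text{cusps}\};\bQ).\]
There are two cusps, and so this space has dimension $2\gamma+1$. Choose a subspace $E$ of dimension $2\gamma$ whose elements vanish at $(0,1)$.

Take $X=\{1\}$ and $Y=\bF_p$. By $U$-invariance, $E$ vanishes on $\{0\}\times Y$. Every other pair is a multiple of a pair $(1,y)$, and so an element of $E$ is determined by its values on $X\times Y$. All the pairs $(1,y)$ generate $\bF_p$. Hence theorem \ref{thm:free} applies.
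\end{proof}

\begin{proof}[Proof of theorem \ref{thm:A}]
If $N\geq4$, then $2$ is different from $0$ and from $\pm1$ in $\bZ/N$. Proposition \ref{prop:two} applies with $U=\{\pm1\}$ and $a=2$. The group $\Gamma_1^g(N)$ has finite index in $\Gamma_U$, and restriction to it is injective in rational cohomology.

If $N$ is composite, we use proposition \ref{prop:two} with $U=(\bZ/N)^\times$ and with a divisor $a$ of $N$ such that $1<a<N$. If $N=p$ is prime, then $X_0(p)$ has genus zero only for $p=2,3,5,7,13$. For the other primes, theorem \ref{thm:B} (2) gives the bound $W_g(2\gamma)\geq W_g(2)$.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor:C}]
The index of $\Gamma_1^g(4)$ is the number of surjections $H_S\to\bZ/4$, which is less than $16^g$. Theorem \ref{thm:A} then gives the upper bound. By \eqref{eq:CFP}, a subgroup with cohomology in degree $4g-5$ is proper. Berrick, Gebhardt and Paris \cite{BGP} proved that for $g\geq3$, every proper subgroup of $\Mod_g$ has index at least $2^{g-1}(2^g-1)$.
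\end{proof}

\subsection{Growth in the level.}

There are of the order of $N^2$ independent Manin symbols of level $N$. To use a fixed proportion of them, we take for $X$ a short interval, so that $X-X$ is also small.

\begin{proof}[Proof of theorem \ref{thm:B} (1)]
By theorem \ref{thm:duality} (2), the coinvariants of $\St_g$ under a subgroup of index $n$ are spanned by $n$ elements. This gives the upper bound. For $N<57$, the stated lower bound is less than one and follows from theorem \ref{thm:A}. Assume that $N\geq57$ and let $A=\bZ/N$.

Let $P\subset A^2$ be the set of pairs which generate $A$. Then
\[|P|=N^2\prod_{p\mid N}(1-p^{-2})>\frac6{\pi^2}N^2>\frac35N^2.\]
The maps $\sigma(x,y)=(y,-x)$ and $\tau(x,y)=(y,-x-y)$ preserve $P$. They satisfy $\sigma^2=-1$ and $\tau^3=1$. A pair fixed by $-1$ is killed by $2$, and a pair fixed by $\tau$ is killed by $3$. Hence the groups $\langle\sigma\rangle$ of order four and $\langle-1,\tau\rangle$ of order six act freely on $P$. The functions on $P$ which satisfy \eqref{eq:M1} form a space of dimension $|P|/4$. They are even, and so \eqref{eq:M2} imposes at most $|P|/6$ conditions on them. Extending by zero, we get a space $D$ of Manin symbols supported on $P$ with
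\[\dim D\geq\frac{|P|}{12}>\frac{N^2}{20}.\]

Let $m=\lfloor N/40\rfloor$. Let $D_0\subset D$ consist of the symbols which vanish at $(u,y)$ for $0\leq u<m$ and for all $y\in A$. Then
\[\dim D_0>\frac{N^2}{20}-mN\geq\frac{N^2}{40}.\]
Since they are even, the elements of $D_0$ also vanish at $(u,y)$ for $-m<u\leq0$. They therefore vanish on $(X-X)\times A$ for any set $X$ of $m$ consecutive residues.

As $m\geq N/80$, we can cover $A$ by $80$ such sets. For one of them, the restriction of $D_0$ to $X\times A$ has rank
\[d\geq\frac{\dim D_0}{80}>\frac{N^2}{3200}>\Big(\frac N{57}\Big)^2.\]
In particular $d\geq2$. Let $E$ be a complement in $D_0$ to the kernel of this restriction. With $Y=A$ and $U$ trivial, conditions (1) and (2) of theorem \ref{thm:free} hold by construction. Condition (3) holds because $E$ is supported on $P$. The result now follows from \eqref{eq:witt}.
\end{proof}

\begin{remark}
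The mapping class groups of a surface with one marked point or with one boundary component are extensions of $\Mod_g$. The kernels are the fundamental groups of $S$ and of its unit tangent bundle. For the preimages of a subgroup $\Gamma$ of finite index, the top corner of the Hochschild--Serre spectral sequence is $H^{4g-5}(\Gamma;\bQ)$. Theorems \ref{thm:A} and \ref{thm:B} therefore hold for these preimages, in degrees $4g-3$ and $4g-2$ respectively.
\end{remark}

\subsection{Twisted coefficients for the whole group.}\label{sec:twisted}

Finally, we take $A=\bQ$ and we use Manin symbols which are polynomials. Let $s_w$ be the dimension of the space of cusp forms of weight $w$ for $\SL_2(\bZ)$.

\begin{proposition}
For every $g\geq2$ and every even $k\geq2$,
\[\dim H^{4g-5}\big(\Mod_g;\Sym^{kg}H_1(S;\bQ)\big)\geq W_g(2s_{k+2}).\]
\end{proposition}

\begin{proof}
The homogeneous polynomials of degree $k$ which satisfy \eqref{eq:M1} and \eqref{eq:M2} are the period polynomials, up to the substitution $y\mapsto-y$. By the Eichler--Shimura theorem, they form a space of dimension $2s_{k+2}+1$ \cite[section 1.1]{KZ}. Choose a subspace $E$ of dimension $2s_{k+2}$ whose elements vanish at $(0,1)$. Take $X=\{1\}$ and $Y=\bQ$. By homogeneity, $E$ vanishes on $\{0\}\times Y$ and embeds in the functions on $X\times Y$.

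Let $t\in\Lie_g(E)$. For each $s\in\St_g$, the function $\rho\mapsto\Phi^t_\rho(s)$ is a homogeneous polynomial of degree $kg$ on $H^1(S;\bQ)$. It is thus an element of $V=\Sym^{kg}H_1(S;\bQ)$. By \eqref{eq:equivariant}, we get an equivariant map $\St_g\to V$. By \eqref{eq:value} and lemma \ref{lem:rose}, this map is non-zero when $t\neq0$. Since $V$ is self-dual, theorem \ref{thm:duality} identifies the space of equivariant maps with the dual of $H^{4g-5}(\Mod_g;V)$.
\end{proof}

\begin{example}
There is a cusp form of weight $12$. Hence $\Mod_g$ has cohomology in degree $4g-5$ with coefficients in $\Sym^{10g}H_1(S;\bQ)$, for every $g\geq2$.
\end{example}

\end{document}
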